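\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{R}^3}
\newcommand{\C}{\mathbb{Z}/2}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Finite order $q$-invariants via finger moves]
{Finite Order $q$-Invariants of Immersed Surfaces via Finger Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a regular homotopy class of immersions of a closed surface $F$
into $\E$. Let $V_n(A)$ be the space of $\C$ valued invariants on $A$ that
have order at most $n$ and change only at quadruple points. Nowik proved for
orientable $F$ that $\dim(V_n(A)/V_{n-1}(A))\leq 1$. We give an elementary
proof by finger moves and general position. It needs no Smale--Hirsch
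theory, degrees or handle decompositions, and it applies equally to
non-orientable surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected surface $F$ and a regular homotopy class $A$ of
immersions $F\to\E$, with the $C^\infty$ topology. All immersions below lie
in $A$. Three sheets through a point are \emph{transverse} if their normals
are independent. A quadruple or quintuple point is \emph{generic} if every
three of its sheets are transverse. We recall the definitions of [N2].

\begin{dfn}
$I_n$ is the set of immersions that have exactly $n$ generic quadruple
points and whose self intersection is otherwise stable. A
\emph{$q$-invariant} is a function $f:I_0\to\C$ taking equal values at the
two ends of every generic regular homotopy without quadruple points.
\end{dfn}

\begin{dfn}\label{order}
For $i\in I_n$, let $f(i)$ be the sum of $f$ over the $2^n$ resolutions of
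the quadruple points of $i$. We say that $f$ has \emph{order at most $n$} if
it vanishes on $I_{n+1}$. Such $q$-invariants form a vector space $V_n(A)$
over $\C$, and we put $V_{-1}(A)=0$.
\end{dfn}

Our subject is the following result, which for orientable $F$ is the main
theorem of Nowik's paper [N2].

\begin{thm}\label{main}
$\dim(V_n(A)/V_{n-1}(A))\leq 1$ for all $F$, $A$ and $n\geq 0$.
\end{thm}

Equality holds for $n=1$, since by [N1] there is a $q$-invariant equal to
$1$ on all of $I_1$.

The proof in [N2] attaches a degree to each quadruple point. It connects
immersions having the same degrees by means of a handle decomposition,
Smale's theory of immersions [S] and $\pi_2(SO_3)=0$. It then removes the
dependence on the degrees by a 10 term relation. The later classification of
all finite order invariants [N3], [N4] goes well beyond Theorem \ref{main},
but rests on the same handle argument [N3, Proposition 3.4]. So does the
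non-orientable case [N5, Section 2], where a further step is needed.

We keep the 10 term relation of [N2], which we reprove, and the idea from
[N2] of splitting it into two groups of five equal terms. The rest is
replaced by two uses of ordinary finger moves. Sliding the base of a finger
along $F$ shows directly that the five terms are equal, so sheets may cross
quadruple points freely. Once this is known, any regular homotopy will serve
to connect two elements of $I_n$: fingers hold the quadruple points together
while the surface moves. The only outside tool is transversality.

\section{Arbitrary $q$-Invariants}

We first write finger moves as a formula. Fix a metric on $F$ and a smooth
function $\beta:[0,\infty)\to[0,1]$ that is $1$ near $0$ and vanishes on
$[\frac12,\infty)$. Given $x\in F$ and a small $r>0$, put
$\rho=\beta(\operatorname{dist}(x,\cdot)/r)$. To \emph{push $i$ at $x$ by}
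$w\in\E$ is to replace $i$ by $i+\rho w$. This moves the image of $x$ by
$w$, preserves the differential at $x$, and changes nothing outside the
$r$-disc about $x$. The vector $w$ need not be short.

All paths and homotopies below are smooth and parameterized by $t\in[0,1]$.

\begin{lemma}\label{push}
Let $H_t$ be a regular homotopy, and let $x_t\in F$, $a_t\in\R$, $v_t\in\E$
be paths, with $v_t$ never tangent to $H_t$ at $x_t$. For all small $r$,
pushing $H_t$ at $x_t$ by $a_tv_t$ gives a regular homotopy $H'_t$ that
embeds the $r$-disc $D_t$ about $x_t$. Moreover, $H'_t(D_t)$ lies within
distance $O(r)$ of the segment from $H_t(x_t)$ to $H'_t(x_t)$.
\end{lemma}

\begin{proof}
Let $\pi_t$ be the orthogonal projection onto $v_t^\perp$. Then
$\pi_t\circ H_t$ is a local diffeomorphism at $x_t$, so by compactness it
embeds $D_t$ for all $t$ once $r$ is small. Since
$\pi_t\circ H'_t=\pi_t\circ H_t$, the map $H'_t$ embeds $D_t$ too, and hence
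is an immersion of $F$. The last claim holds because $0\leq\rho\leq1$.
\end{proof}

It will be convenient to enlarge $I_n$ a little.

\begin{dfn}
A point with exactly four sheets is a \emph{regular} quadruple point if
some three of the sheets are transverse. $J_n$ is the set of immersions with
exactly $n$ points of multiplicity $\geq4$, all of them regular quadruple
points.
\end{dfn}

\begin{prop}\label{ext}
A $q$-invariant $f$ extends from each $I_n$ to a locally constant function
on $J_n$. If $i',i''\in J_{n-1}$ are the two resolutions of one quadruple
point of $i\in J_n$, then $f(i)=f(i')+f(i'')$. If $f\in V_n(A)$, then $f$
vanishes on $J_{n+1}$.
\end{prop}

\begin{proof}
The set $J_0$ is open and paths in it can be made generic, so $f$ extends to
a locally constant function on $J_0$.

Let $i\in J_n$. At its $k$th quadruple point choose three transverse sheets,
and let $\rho_k$ and $\nu_k$ be the bump function and a unit normal vector
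for the fourth. For an immersion near $i$, the three sheets still meet in a
single nearby point, and exactly one small push along $\nu_k$ makes the
fourth sheet pass through that point. No other quadruple points can appear.
So the immersions near $i$ can be written, uniquely and continuously, as
$$g+\sum_{k=1}^n s_k\rho_k\nu_k,\qquad
g\in J_n \text{ near } i,\quad s\in\R^n \text{ near } 0,$$
and the $k$th quadruple point is present exactly when $s_k=0$. Thus $J_0$
has $2^n$ local components at $i$, given by the signs of the $s_k$. Let
$f(i)$ be the sum of the values of $f$ on them. This agrees with Definition
\ref{order}, and the product structure gives the first two claims. The third
follows since $I_{n+1}$ is dense in $J_{n+1}$.
\end{proof}

Now suppose that the points of multiplicity $\geq4$ of an immersion $j$ are
a generic quintuple point $p_1$ and regular quadruple points
$p_2,\dots,p_n$. Write $j^{-1}(p_1)=\{y_1,\dots,y_5\}$. Choose an oriented
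disc $E\subseteq F$ with these five points in its interior, and let $\nu_m$
be the positive unit normal of $j$ at $y_m$. With bump functions $\rho_m$
supported in small disjoint discs about the $y_m$, and a small $\ep>0$, put
\begin{equation}\label{ten}
j_m^\pm=j\pm\ep\rho_m\nu_m\in J_n\qquad(1\leq m\leq5).
\end{equation}
The next statement is [N2, Theorem 2.1]. We prove it with the five parameter
family used in [N3, Section 4].

\begin{prop}[Nowik's 10 term relation]\label{rel}
Every $q$-invariant $f$ satisfies
$$\sum_{m=1}^5\big(f(j_m^-)+f(j_m^+)\big)=0.$$
\end{prop}

\begin{proof}
Consider the immersions $j+\sum_m s_m\rho_m\nu_m$ for $s\in\R^5$ near $0$.
The five sheets have a common point when $s$ lies on a 3-dimensional
submanifold $M$. Since any three sheets are transverse, any three of the
$s_m$ are coordinates on $M$. The four sheets other than the $m$th have a
common point on the hypersurface $W_m$ swept out by translating $M$ along
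the $s_m$ axis. The $W_m$ meet pairwise transversally along $M$, which cuts
$W_m$ into two halves, one containing $j_m^-$ and the other $j_m^+$.

A small circle around $M$ crosses each of the ten halves once and otherwise
lies in $J_{n-1}$. By Proposition \ref{ext}, the jumps of $f$ along it are
the ten values $f(j_m^\pm)$. The jumps around a circle sum to zero.
\end{proof}

\section{$q$-Invariants of Order at Most $n$}

The kernel of the restriction $f\mapsto f|_{I_n}$ on $V_n(A)$ is
$V_{n-1}(A)$. Theorem \ref{main} is therefore a consequence of the
following.

\begin{thm}
Every $f\in V_n(A)$ is constant on $J_n$.
\end{thm}

\begin{proof}
A \emph{marked homotopy} is a regular homotopy $H_t$ with ends in $J_n$,
together with $n$ paths $p_k(t)\in\E$ and $4n$ paths $x_{kl}(t)\in F$,
pairwise distinct at each time, such that
$$H_t(x_{kl}(t))=p_k(t)\qquad(1\leq k\leq n,\ 1\leq l\leq4).$$
It is \emph{clean} if no unmarked point of $F$ is ever mapped to one of the
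$p_k(t)$. We prove three claims.

\emph{Step 1:} For a marked homotopy, $f(H_0)+f(H_1)$ is a sum of terms
$f(j_5^-)+f(j_5^+)$, for various $j$ as in (\ref{ten}). For a clean one,
$f(H_0)=f(H_1)$.

\emph{Step 2:} $f(j_5^-)=f(j_5^+)$ for every such $j$.

\emph{Step 3:} Any two elements of $J_n$ are joined by a marked homotopy.

Together these give the theorem.

\medskip
\emph{Proof of Step 1:}
The marking prescribes only the values of $H_t$ at the marked points. The
tangent planes there, and the 1-jets at all other points, can be perturbed
freely. So by transversality [GG, Chapter II, Section 4] we may put $H_t$ in
general position, keeping its ends and its marking. A clean homotopy stays
clean under a small perturbation of this kind.

Two events have codimension one:
\begin{itemize}
\item[(a)] four unmarked points have a common image (9 equations in 8
unknowns);
\item[(b)] an unmarked point is mapped to some $p_k(t)$ (3 equations in 2
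unknowns).
\end{itemize}
Two simultaneous events, or one event at which some three sheets are not
transverse, have codimension at least two and are avoided. So is the absence
of a transverse triple among the four marked sheets at $p_k(t)$, since this
means that the $3\times4$ matrix of their normals has rank at most $2$.
Hence $H_t\in J_n$ except at times when a single event (a) or (b) occurs,
transversally. These times form a closed set of isolated points, so there
are finitely many.

Between these times $f(H_t)$ is constant. At an event (a) we have
$H_t\in J_{n+1}$, so by Proposition \ref{ext} the jump is $f(H_t)=0$. At an
event (b), $j=H_t$ is as in (\ref{ten}), and we number the unmarked sheet
last. That sheet passes from one side of the quadruple point to the other,
so the jump is $f(j_5^-)+f(j_5^+)$. A clean homotopy has no event (b).

\medskip
\emph{Proof of Step 2:}
It suffices to join $j_2^-$ to $j_1^-$ by a clean marked homotopy. Indeed,
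the numbering of the sheets is arbitrary, so by Step 1 all five values
$f(j_m^-)$ are then equal. Reversing the orientation of $E$ gives the same
for the $f(j_m^+)$. Proposition \ref{rel} becomes $5f(j_5^-)+5f(j_5^+)=0$,
which is the claim.

Let $P=\{p_1,\dots,p_n\}$, and move both the first and the second sheet off
$p_1$:
$$c=j-\ep\rho_1\nu_1-\ep\rho_2\nu_2.$$
Then $j_2^-$ is $c$ with a finger reaching from $y_1$ to $p_1$, and $j_1^-$
is $c$ with a finger reaching from $y_2$ to $p_1$. We slide one finger to
the other, letting it bend at an elbow $e_t$.

Choose a path $x_t$ in $E$ from $y_1$ to $y_2$ that avoids the finite set
$c^{-1}(P)$. Put $z_t=c(x_t)$, and let $N_t$ be the positive unit normal of
$c$ at $x_t$. For $t=0,1$ we have $p_1-z_t=\ep N_t$. So we can choose $a_t$,
zero at $t=0,1$ and positive in between, large enough that
$e_t=z_t-a_tN_t$ satisfies
$$\langle p_1-e_t,N_t\rangle=\langle p_1-z_t,N_t\rangle+a_t>0
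\qquad\text{for all } t.$$
We may also arrange that
\begin{equation}\label{miss}
[z_t,e_t]\cap P=\emptyset,\qquad [e_t,p_1]\cap P=\{p_1\}.
\end{equation}
This already holds for $t$ near $0$ and $1$. Elsewhere it can fail only if
$e_t$ lies on a line joining $z_t$ to a point of $P$, or joining $p_1$ to
another point of $P$. Lines have codimension two in $\E$, so a small
perturbation of $e_t$, supported in $0<t<1$, achieves (\ref{miss}). After
it, the vectors $(e_t-z_t)/a_t$ (equal to $-N_t$ near $t=0,1$) and $p_1-e_t$
are still not tangent to $c$ at $x_t$.

Apply Lemma \ref{push} twice: push $c$ at $x_t$ by $e_t-z_t$, and then, on a
smaller disc, by $p_1-e_t$. Call the resulting regular homotopy $G_t$. By
(\ref{miss}), the first disc misses $P$ after the first push. After the
second push the smaller disc misses $p_2,\dots,p_n$, and since it is
embedded, only its center $x_t$ is mapped to $p_1$. Thus
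$$G_t^{-1}(P)=c^{-1}(P)\cup\{x_t\},$$
and each $p_k$ has exactly four preimages at all times.

Finally, $G_0=c+\ep\sigma\nu_1$ for a bump function $\sigma$ at $y_1$
narrower than $\rho_1$, while $j_2^-=c+\ep\rho_1\nu_1$. Interpolate linearly
between $\rho_1$ and $\sigma$. The projection along $\nu_1$ does not change,
so the first sheet stays embedded and still meets $P$ only at $y_1$. In the
same way we pass from $G_1$ to $j_1^-$. Marking the preimages of $P$
throughout gives the required clean homotopy.

\medskip
\emph{Proof of Step 3:}
Let $i,i'\in J_n$, and let $H_t$ be any regular homotopy from $i$ to $i'$.
Join the quadruple points of $i$ to those of $i'$ by paths $p_k(t)$, and
their preimages to the corresponding preimages by paths $x_{kl}(t)$,
pairwise distinct at each time. This is possible because $F$ is a connected
surface.

Fix $k$ and $l$. Choose a path of bases $v^1_t,v^2_t,v^3_t$ of $\E$ with no
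$v^m_t$ tangent to $H_t$ at $x_{kl}(t)$. For example, take $N$, $N+T$,
$N+T'$, where $N$ is a normal and $T,T'$ is a tangent frame along the path.
Write
$$p_k(t)-H_t(x_{kl}(t))=a^1_tv^1_t+a^2_tv^2_t+a^3_tv^3_t,$$
and push $H_t$ at $x_{kl}(t)$ by the three summands in turn, using Lemma
\ref{push} with discs that miss the other marked points. Now $x_{kl}(t)$ is
mapped to $p_k(t)$. The coefficients vanish at $t=0,1$, so the ends are
still $i$ and $i'$. Doing this for every $k$ and $l$ gives a marked
homotopy.
\end{proof}

\end{document}
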